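\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{MainThm}{Theorem}
\renewcommand{\theMainThm}{\Alph{MainThm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\dir}{\mathrm{dir}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\lra}{\longrightarrow}

\title[Twisted cohomology of $\Aut(F_n)$]{The stable twisted cohomology of
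$\Aut(F_n)$, one tensor factor at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' calculation of the stable cohomology
of $\Aut(F_n)$ with coefficients in tensor powers of the abelianisation of $F_n$
and of its dual. The proof is an induction on the number of tensor factors. It
works over the integers and produces explicit generators.
\end{abstract}
\maketitle

\section{Statement of results}

Let $H=H_1(F_n;\bZ)$ and $H^*=H^1(F_n;\bZ)$. By a theorem of Galatius
\cite{Gal}, the stable rational cohomology of $\Aut(F_n)$ is trivial. This fails
with twisted coefficients, as the work of Satoh \cite{Sat} and Kawazumi
\cite{Kaw} shows. For tensor powers of $H$ and $H^*$ the complete answer is the
following theorem of Randal-Williams \cite[Theorem A]{RW}. Here $\cP_q$ is the
set of partitions of $[q]=\{1,\ldots,q\}$, and $\bQ^-$ is the sign
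representation of $\Sigma_q$.

\begin{MainThm}\label{thm:A}
Suppose that $2i\leq n-q-3$.
\begin{enumerate}[(i)]
\item If $q\geq1$ then $H^i(\Aut(F_n);(H^*)^{\otimes q})=0$.
\item The $\Sigma_q$-module $H^i(\Aut(F_n);H_\bQ^{\otimes q})$ is zero if
$i\neq q$, and is $\bQ[\cP_q]\otimes\bQ^-$ if $i=q$.
\end{enumerate}
\end{MainThm}

Two proofs are known. The one in \cite{RW} reworks Galatius' argument for graphs
equipped with a map to a space, proves homological stability for such graphs,
and extracts the answer using weights and Schur--Weyl duality. The other uses
functor homology: part (i) is due to Djament--Vespa \cite{DV}, and part (ii)
combines a comparison theorem of Djament \cite{Dj} with calculations of Vespa
\cite{Ves}. Both proofs of (ii) depend on identifying a family of infinite loop
spaces.

We give a direct induction on $q$ instead. Its main step is that a certain module
over $F_n\rtimes\Aut(F_n)$ has no stable homology (Theorem \ref{thm:vanish}). A
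connecting homomorphism then removes one tensor factor, and the recursion which
results is the one that sorts partitions by the part containing $1$. Three
theorems are quoted.
\begin{itemize}
\item The contractibility of Outer space with marked points (Theorem
\ref{thm:spine}).
\item Twisted homological stability (Theorem \ref{thm:RWW}). This only supplies
the range.
\item Galatius' theorem that $H_i(\Aut(F_\infty);\bQ)=0$ for $i>0$. This is the
case $q=0$ of (ii), and is used only in the last line of the proof.
\end{itemize}

A transfer argument then gives \cite[Theorem B]{RW}, with the bound $4q+3$
improved to $3q+3$.

\begin{MainThm}\label{thm:B}
The vanishing statements of Theorem \ref{thm:A} hold rationally for $\Out(F_n)$.
For $n\geq3q+3$, the $\Sigma_q$-module
$H^q(\Out(F_n);H_\bQ^{\otimes q})\otimes\bQ^-$ is the permutation module on those
partitions of $[q]$ in which no part is a singleton.
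\end{MainThm}

In \cite{RW} the description of $H^q(\Aut(F_n);H_\bQ^{\otimes q})$ is also used
for $n\geq2q+3$, beyond the range of Theorem \ref{thm:A}. Appendix
\ref{sec:range}, on which nothing else depends, shows that it holds for
$n\geq2q+1$.

\subsection{Integral results}

What the induction actually proves is the following.

\begin{MainThm}\label{thm:C}
There are classes $\kappa_P\in H^q(\Aut(F_n);H^{\otimes q})$, for $P\in\cP_q$,
such that $\sigma\kappa_P=\sgn(\sigma)\kappa_{\sigma P}$ for $\sigma\in\Sigma_q$,
and such that cup product with these classes gives an isomorphism
\[
\bigoplus_{P\in\cP_q}H^{i-q}(\Aut(F_n);\bZ)\lra H^i(\Aut(F_n);H^{\otimes q})
\qquad\text{for }2i\leq n-q-3.
\]
\end{MainThm}

As an isomorphism of abelian groups this is due to Djament
\cite[Th\'eor\`eme 2]{Dj}. The case $q=1$ and a version at primes greater than
$q$ are \cite[Theorem E]{RW}.

\subsection{Earlier ideas used in the proof}

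Lemma \ref{lem:tether} adapts the use of the bar resolution in \cite{DV}.
Corollary \ref{cor:glue} is due to Hatcher--Vogtmann--Wahl \cite{HV04} for
constant coefficients. Lindell \cite{Lin} proves a twisted version by other
means, and combines it with the extension \eqref{eq:C} much as we do in Lemma
\ref{lem:Theta}. The module $D$ below is the Bieri--Eckmann dualising module
\cite{BE} of a free group relative to the trivial subgroup. Adding edges to make
graphs connected goes back to \cite{Gal}, and the homotopy in Proposition
\ref{prop:nil} is an explicit instance of \'etale descent for Hochschild homology
(compare \cite{WG}). The classes $\xi$ and $h$ of Section \ref{sec:proof} are
Kawazumi's \cite{Kaw}; see \cite{KV} for their role in the rational calculation.

\section{An observation regarding stabilisation}

For a finite set $S$ put $S_+=S\sqcup\{*\}$. Let $\cF(S)$ be the groupoid whose
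objects are the groupoids $\Pi\cong\pi_1(G,S_+)$, for $G$ a finite connected
graph containing $S_+$, and whose morphisms are the isomorphisms fixing $S_+$. We
write $\Pi(y,z)$ for the set of arrows from $y$ to $z$, and compose arrows from
left to right. The \emph{rank} of $\Pi$ is that of the free group $F=\Pi(*,*)$.

In rank $n$, the groupoid $\cF(\emptyset)$ is equivalent to $\Gamma=\Aut(F_n)$,
and $\cF(\{x\})$ is equivalent to $\hG=F_n\rtimes\Gamma$. Here $\Gamma\leq\hG$ is
the stabiliser of an arrow from $*$ to $x$, and the projection
$\pi\colon\hG\to\Gamma$ is the action on $F$. We regard $\Gamma$-modules as
$\hG$-modules via $\pi$.

For $y\in S_+$, let $\psi_y\Pi$ be obtained by freely adjoining an arrow $t$ from
$*$ to $y$, which we call a \emph{tether}. The functors $\psi_y$ commute with one
another, and $\phi=\psi_*$ is the usual stabilisation. Given a functor $M$ to
abelian groups and natural maps $M(\Pi)\to M(\phi\Pi)$, we write
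$\cH_*(\cF(S);M)$ for the \emph{stable homology}, that is, the colimit along
$\phi$ of the homology of the rank $n$ parts. On it $\phi$ acts as the identity.
We also write $\cH_*(\Gamma;M)$ and $\cH_*(\hG;M)$, and use the same notation for
other categories with a stabilisation functor.

We need three coefficient systems.
\begin{itemize}
\item $H(\Pi)$ is the abelianisation of $\Pi(*,*)$.
\item $C(\Pi)=H^1(G,S_+)$ is the group of additive functions from arrows to
$\bZ$. For $S=\emptyset$ this is $H^*$.
\item For $S=\{x\}$, $\tC(\Pi)$ is the group of functions $u$ which assign to
each arrow $p\colon y\to z$ an element $u(p)\in\bZ[\Pi(x,z)]$, subject to
$u(pp')=u(p)p'+u(p')$.
\end{itemize}
The last of these has a geometric description. Let $\tG$ be the universal cover
of $G$ based at a lift $\tilde x$ of $x$, so that $T_y=\Pi(x,y)$ is the set of
lifts of $y$. Recording the values of a cochain on all lifts of $p$, indexed by
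their endpoints, gives
\[
\tC(\Pi)=H^1_c(\tG,T_*\cup T_x).
\]
Each of the three systems has maps $M(\Pi)\to M(\psi_y\Pi)$ for all $y$. For $H$
these are induced by inclusion. For $C$ and $\tC$ we extend $u$ by $u(t)=0$.

\begin{lem}\label{lem:tether}
If $M$ is a tensor product of copies of these systems, then each $\psi_y$ induces
an automorphism of $\cH_*(\cF(S);M)$.
\end{lem}

\begin{proof}
The complex $\bZ[\Pi(*,y)^{\bullet+1}]$ is a resolution of $\bZ$ which is natural
for isomorphisms and for the inclusions $\Pi\subset\psi_z\Pi$. By the resulting
spectral sequence, it suffices to treat the coefficients
$\bZ[\Pi(*,y)^{k+1}]\otimes M$. Equivalently, we may replace $\cF(S)$ by the
groupoid of tuples $(\Pi,p_0,\ldots,p_k)$ with $p_j\in\Pi(*,y)$, keeping the
coefficients $M$. On this groupoid there is a natural isomorphism
\[
\theta\colon\psi_y\Pi\lra\phi\Pi,\qquad
\theta|_\Pi=\mathrm{id},\quad\theta(t)=tp_0.
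\]

Compare the maps $\theta\psi_y$ and $\phi$ from $M(\Pi)$ to $M(\phi\Pi)$. On $H$
they agree. On $C$ or $\tC$ they send $u$ to its extensions vanishing on $tp_0$
and on $t$ respectively. They therefore agree on the subsystem defined by
$u(p_0)=0$. They also agree on the quotient by this subsystem, since both
extensions take the value $u(p_0)$ on $p_0$.

That quotient is free abelian. Taking tensor products, we thus obtain a finite
filtration of $M$, preserved by all the $\psi_z$, such that $\theta\psi_y=\phi$
on each graded piece. So $\psi_y$ is the identity on the stable homology of each
graded piece, and the five lemma finishes the proof.
\end{proof}

Let $\gamma\colon\cF(S)\to\cF(\emptyset)$ identify all the objects of a groupoid,
and let $\mu\colon\cF(\emptyset)\to\cF(S)$ adjoin each $s\in S$ along with an
arrow $t_s\colon *\to s$. Both functors commute with $\phi$. We have
$C(\Pi)=C(\gamma\Pi)$, and extension by zero gives $C(F)\to C(\mu F)$. There are
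natural isomorphisms, compatible with these maps,
\[
\gamma\mu\cong\phi^{|S|},\qquad\mu\gamma\cong\prod_{s\in S}\psi_s.
\]
The second sends the image in $\gamma\Pi$ of an arrow $p\colon y\to z$ to
$t_ypt_z^{-1}$, where $t_*=1$. Lemma \ref{lem:tether} now gives the following.

\begin{cor}\label{cor:glue}
The functors $\gamma$ and $\mu$ induce inverse isomorphisms between
$\cH_*(\cF(S);C^{\otimes q})$ and $\cH_*(\Gamma;(H^*)^{\otimes q})$.\qed
\end{cor}

\begin{cor}\label{cor:covariant}
For all $q\geq1$ we have $\cH_*(\Gamma;H^{\otimes q})=0$.
\end{cor}

\begin{proof}
For a $\Gamma$-module $V$, the two-row spectral sequence of the split extension
$F_n\to\hG\to\Gamma$ gives a natural decomposition
\begin{equation}\label{eq:split}
H_*(\hG;V)\cong H_*(\Gamma;V)\oplus H_{*-1}(\Gamma;H\otimes V),
\end{equation}
whose first summand is the image of $\mu$. Take $V=H^{\otimes(q-1)}$. The
automorphism $\psi_x\cong\mu\gamma$ of $\cH_*(\hG;V)$ factors through the first
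summand, so the second vanishes stably.
\end{proof}

\section{Graphs labeled at a vertex}

Let $S=\{x\}$ and put $D=H^1_c(\tG,T_*)$. The cohomology sequence of a triple
gives $0\to\bZ[T_x]\to\tC\to D\to0$. The group $\hG$ fixes $\tilde x\in T_x$ and
permutes the other lifts of $x$. Dividing by the span of those other lifts gives
an extension of $\hG$-modules
\begin{equation}\label{eq:A}
0\lra\bZ\lra A\lra D\lra0.
\end{equation}
Restricting functions on arrows to $F$ gives a second extension
\begin{equation}\label{eq:C}
0\lra\bZ\lra C\lra H^*\lra0.
\end{equation}
Both are compatible with $\phi$, because $\phi$ attaches no edge at $x$. The aim
of this section is the following.

\begin{thm}\label{thm:vanish}
For all $a,b\geq0$ we have
$\cH_*(\hG;A\otimes(H^*)^{\otimes a}\otimes C^{\otimes b})=0$.
\end{thm}

By \eqref{eq:C} and induction on $a$ it suffices to treat $a=0$. We fix
$W=C^{\otimes b}$. We shall model $A$ by functions on the half-edges at $x$, and
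show that adding a tether is nilpotent in this model. By Lemma \ref{lem:tether}
it is invertible with coefficients $\tC\otimes W$, and these two facts will force
the vanishing.

\subsection{Categories of graphs}

An object of $\cG(S)$ is a finite graph $L$ having $S_+$ among its vertices, such
that all other vertices have valence at least $3$, and such that $L$ becomes
connected when the points of $S$ are identified. A morphism collapses a forest,
each of whose components contains at most one point of $S_+$, and then applies an
isomorphism fixing $S_+$. The connected graphs form a union of components
$\cG^c(S)$. The contractibility of the spine of Outer space with marked points
can be stated as follows.

\begin{thm}[Culler--Vogtmann \cite{CV}, Hatcher \cite{Hat}]\label{thm:spine}
The functor $L\mapsto\pi_1(L,S_+)$ from $\cG^c(S)$ to $\cF(S)$ is a homotopy
equivalence in each positive rank.
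\end{thm}

This is usually stated for the full subcategory in which the points of $S_+$ are
leaves (see \cite{CHKV} or \cite[\S3]{Gal}). The inclusion of that subcategory
has a right adjoint, which sprouts a leaf at each marked vertex of valence at
least $2$. So the two versions are equivalent, and we use both.

The functor $\psi_y$ lifts to $\cG(S)$ by attaching an edge from $*$ to $y$. A
map $f\colon S\to S'$ of non-empty sets gives a functor
$f_*\colon\cG(S)\to\cG(S')$, which glues marked vertices and adds isolated ones.
Collapses and the functors $f_*$ induce isomorphisms on $C(L)=H^1(L,S_+)$. Thus
$W$ is a local system on each $\cG(S)$, compatible with the $f_*$. Stable
homology is formed using the grading by the rank of $C(L)$.

Put $\cE=\cG(\{x\})$. For $G\in\cE$ let $\dir(G)$ be the set of half-edges at
$x$. A collapse $G\to G'$ induces a map $\dir(G')\to\dir(G)$: a half-edge is sent
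to the direction in which one leaves $x$ to reach it through the collapsed tree.
So $\bZ^\dir$ is a covariant functor on $\cE$. We let $\phi$ and $\psi_x$ act on
it by extension by zero.

A labeling $\dir(G)\to S$ is the same as a way of splitting $x$ into vertices
indexed by $S$. This identifies $\cG(S)$ with the category of elements of the
functor $S^\dir$, and hence
\begin{equation}\label{eq:elements}
\cH_*(\cG(S);W)=\cH_*(\cE;\bZ[S^\dir]\otimes W).
\end{equation}

\subsection{Sliding tethers across a sphere}

\begin{prop}\label{prop:nil}
The operator $\psi_x$ is nilpotent on each $\cH_i(\cE;\bZ^\dir\otimes W)$.
\end{prop}

\begin{proof}
For a non-empty finite set $S$ write
\[
N_j(S)=\cH_j(\cG(S);W),\qquad
\overline N_j(S)=\ker\big(N_j(S)\to N_j(\{x\})\big),
\]
and for $U\subset S$ write $\psi_U=\prod_{s\in U}\psi_s$. We first establish two
properties.
\begin{enumerate}[(a)]
\item $f_*\psi_U=\psi_{f(U)}f_*$ on $N_j(S)$ for every $f\colon S\to S'$. In
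particular $\psi_U$ preserves $\overline N_j(S)$.
\item $\psi_S$ is zero on $\overline N_j(S)$.
\end{enumerate}

As $f_*\psi_s=\psi_{f(s)}f_*$, for (a) it suffices to see that $\psi_s$ is
idempotent. Add to $L$ a new vertex, joined to $s$ by one edge and to $*$ by two.
Collapsing the edge to $s$ gives $\psi_s\psi_sL$, and collapsing one of the edges
to $*$ gives $\psi_s\phi L$. Both collapses are natural in $L$ and respect
extension by zero, so $\psi_s^2=\psi_s$ on stable homology.

For (b), note that $\psi_SL$ is always connected, so $\psi_S$ lands in the
summand $\cH_j(\cG^c(S);W)$. The map to $N_j(\{x\})$ is injective on this
summand. Indeed, by Theorem \ref{thm:spine}, following it by the identification
of $x$ with $*$ gives the isomorphism $\gamma$ of Corollary \ref{cor:glue}.

Now choose $m>\max(i,1)$. Let $X=(\Delta^1/\partial\Delta^1)\wedge Y$ with
$Y=\Delta^{m-1}/\partial\Delta^{m-1}$. This is a simplicial $m$-sphere, and we
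call its basepoint $o$. In degrees below $2m$ the reduced homology of the product
$X^\dir$ is $\bZ^\dir$, placed in degree $m$. This identification is natural, and
labeling a new half-edge by $o$ corresponds to extension by zero. By
\eqref{eq:elements}, the reduced chains of $X^\dir$ give a first quadrant
spectral sequence
\[
E^1_{k,j}=\overline N_j(X_k),
\]
whose abutment in total degree $m+i$ is $\cH_i(\cE;\bZ^\dir\otimes W)$. The
operator $\psi_x$ acts on this spectral sequence, by $\psi_o$ on $E^1$. It
suffices to show that it is zero on $E^2$.

The set $\Delta^1_k$ of $k$-simplices of $\Delta^1$ is totally ordered, its two
extreme elements lie in $\partial\Delta^1$, and the face maps are monotone
surjections. For $\tau\in\Delta^1_k$ let $U_\tau\subset X_k$ be the image of
$\{\tau'\leq\tau\}\times Y_k$. The face maps of $Y$ are surjective too, so
$d_l(U_\tau)=U_{d_l\tau}$ for each face map $d_l$. By (a) the maps
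\[
\bZ[\Delta^1_k]\otimes\overline N_j(X_k)\lra\overline N_j(X_k),\qquad
\tau\otimes z\longmapsto\psi_{U_\tau}z,
\]
commute with all face maps, and so form a map of unnormalised chain complexes.

The inclusions of $\overline N_j(X_\bullet)$ at the two ends of $\Delta^1$ are
chain homotopic. At one end $U_\tau=\{o\}$, and at the other $U_\tau=X_k$. Hence
$\psi_o$ is chain homotopic to the map given by $\psi_{X_k}$ in degree $k$, which
is zero by (b).
\end{proof}

\subsection{Comparison with $A$}

For $G\in\cE$ and $f\in\bZ^{\dir(G)}$, let $\iota(f)\in\tC$ be the class of the
cochain which takes the value $f(\epsilon)$ on the edge leaving $\tilde x$ along
the half-edge $\epsilon$, and vanishes on edges not meeting $\tilde x$. The map
$\iota$ commutes with $\phi$ and $\psi_x$, and sends the constant function $1$ to
a generator of $\bZ\subset A$.

It is also natural for collapses. Indeed, $\iota(f)$ is the coboundary of the
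function on $T_*\cup T_x$ which is $0$ at $\tilde x$ and is $f(\epsilon)$ at the
points lying in direction $\epsilon$ from $\tilde x$. A collapse does not change
this function.

\begin{prop}\label{prop:onto}
The map $\cH_*(\cE;\bZ^\dir\otimes W)\to\cH_*(\hG;A\otimes W)$ induced by $\iota$
is surjective.
\end{prop}

\begin{proof}
Fix a rank $n\geq1$. Let $\cB\simeq B\Gamma$ be the full subcategory of
$\cG(\emptyset)$ on the graphs of rank $n$ in which $*$ is a leaf. For $G\in\cB$
let $G^\circ$ be obtained by deleting this leaf and its edge. Let
$\mathrm{Cell}(G)$ be the category whose objects are the vertices and edges of
$G^\circ$, with an arrow from an edge to a vertex for each half-edge. Its
classifying space is $G^\circ$, and it depends functorially on $G$.

Let $\cE'$ be the Grothendieck construction of $\mathrm{Cell}$ over $\cB$.
Placing $x$ at the given vertex, or at the midpoint of the given edge, defines a
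functor $\cE'\to\cE$. The composite $B\cE'\to B\hG$ is a homotopy equivalence,
because it lies over $B\cB\simeq B\Gamma$ and on fibres it is the equivalence
$G^\circ\to BF_n$. It therefore suffices to show that
$\bZ^\dir\otimes W\to A\otimes W$ induces an isomorphism on the homology of
$\cE'$.

This may be checked on each fibre $\mathrm{Cell}(G)$, and then on its universal
cover, the poset of cells of the tree $\tG^\circ$. There $A$ and $W$ are
constant, so we may omit $W$. Dividing by the constants $\bZ$ on both sides, we
are reduced to the exactness of
\[
0\lra\bigoplus_e\bZ\lra\bigoplus_v\bZ^{\dir(v)}/\bZ\lra H^1_c(\tG,T_*)\lra0.
\]
Here $e$ and $v$ run over the edges and vertices of $\tG^\circ$, the set
$\dir(v)$ consists of the half-edges of $\tG$ at $v$, and the first map sends an
edge to the sum of its two half-edges.

The cokernel of the first map is the group of finitely supported $1$-cochains on
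$\tG$ modulo the coboundaries of the non-leaf vertices, which is
$H^1_c(\tG,T_*)$. An element of its kernel comes from a finitely supported
function on the vertices of $\tG^\circ$ which agrees at the two ends of every
edge. Such a function is zero, as $\tG^\circ$ is infinite and connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}]
The surjection of Proposition \ref{prop:onto} factors as
\[
\cH_i(\cE;\bZ^\dir\otimes W)\overset{\iota}\lra\cH_i(\hG;\tC\otimes W)
\lra\cH_i(\hG;A\otimes W).
\]
The first map commutes with $\psi_x$, which is nilpotent on its source by
Proposition \ref{prop:nil} and invertible on its target by Lemma
\ref{lem:tether}. So the first map is zero, and the last group vanishes.
\end{proof}

\section{Proof of the main theorems}\label{sec:proof}

\subsection{Removing a tensor factor}

Let $I$ be the augmentation ideal of $\bZ F$, regarded as the $\hG$-module
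$\ker(\bZ[\hG/\Gamma]\to\bZ)$. It is free of rank $n$ over $\bZ F$. Thus
$Z(M)=\Hom_F(I,M)$, the group of derivations $F\to M$, is an exact functor from
$\hG$-modules to $\Gamma$-modules.

Evaluating cochains on lifts of loops identifies $D$ with the dual
$\Hom_F(I,\bZ F)$ of $I$. So $D$ is also free over $\bZ F$, and
$(D\otimes M)_F\cong Z(M)$. We obtain isomorphisms
\begin{equation}\label{eq:Z}
H_*(\hG;D\otimes M)\cong H_*(\Gamma;Z(M)),\qquad
\Ext^*_{\hG}(I,M)\cong H^*(\Gamma;Z(M)).
\end{equation}
These commute with connecting homomorphisms in $M$, and hence with Yoneda
products. For a $\Gamma$-module $V$ we have $Z(V)=H^*\otimes V$, so the
connecting homomorphism of \eqref{eq:A} is a map
\[
\partial\colon H_{*+1}(\Gamma;H^*\otimes V)\lra H_*(\hG;V).
\]
For $V=(H^*)^{\otimes q}$ it commutes with $\phi$, and by Theorem
\ref{thm:vanish} \emph{it is an isomorphism on stable homology}.

Let $\xi\in H^1(\hG;H)$ be the class of the crossed homomorphism
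$(g,\alpha)\mapsto[g]$. Up to sign it classifies \eqref{eq:C}, so cap product
with $\xi$ is the connecting homomorphism of \eqref{eq:C} and commutes with
$\phi$. For $J\subset[q]$ we write $\xi^J\cap-$ for the iterated cap product which
contracts the tensor factors indexed by $J$.

\begin{lem}\label{lem:Theta}
The maps $z\mapsto\pi_*(\xi^J\cap z)$ give an isomorphism
\[
\Theta\colon\cH_*(\hG;(H^*)^{\otimes q})\lra
\bigoplus_{J\subset[q]}\cH_{*-|J|}(\Gamma;(H^*)^{\otimes([q]\setminus J)}).
\]
\end{lem}

\begin{proof}
For $M=(H^*)^{\otimes a}\otimes C^{\otimes b}$ define $\Theta_M$ in the same way,
using the subsets $J\subset[a]$ and applying $C\to H^*$ to the last $b$ factors.
We show that $\Theta_M$ is an isomorphism by induction on $a$. For $a=0$ it is a
left inverse to the isomorphism $\mu$ of Corollary \ref{cor:glue}.

For the inductive step consider the part
\[
\cH_*(\hG;C\otimes M)\lra\cH_*(\hG;H^*\otimes M)
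\xrightarrow{\ \xi\cap-\ }\cH_{*-1}(\hG;M)
\]
of the long exact sequence of \eqref{eq:C}. Those components of
$\Theta_{H^*\otimes M}$ for which $J$ omits the first factor restrict along the
first map to the isomorphism $\Theta_{C\otimes M}$. So the first map is injective
in all degrees, and the sequence is short exact. Up to signs, the remaining
components form $\Theta_M\circ(\xi\cap-)$. Hence $\Theta_{H^*\otimes M}$ is an
isomorphism.
\end{proof}

The next lemma identifies the components of $\Theta\circ\partial$ and shows that
the removed factor plays no special role.

\begin{lem}\label{lem:kappa}
For each $r\geq1$ there is a class $\kappa_r\in H^r(\Gamma;H^{\otimes r})$, on
which $\Sigma_r$ acts by the sign, such that
\[
\pi_*(\xi^{r-1}\cap\partial z)=\pm\kappa_r\cap z
\]
for every $\Gamma$-module $V$ and every
$z\in H_*(\Gamma;(H^*)^{\otimes r}\otimes V)$. The sign depends only on degrees.
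\end{lem}

\begin{proof}
As $D$ is free over $\bZ F$, the $F$-coinvariants of \eqref{eq:A} form an
extension, with class $\eta\in\Ext^1_\Gamma(H^*,\bZ)$. By naturality
$\pi_*\partial$ is the product with $\eta$. Applying the exact functor $Z$ to
$\xi^{r-1}\in\Ext^{r-1}_{\hG}(\bZ,H^{\otimes(r-1)})$ gives a class
\[
h\in\Ext^{r-1}_\Gamma(H^*,H^*\otimes H^{\otimes(r-1)})
=H^{r-1}(\Gamma;Z(H^{\otimes r})).
\]
Cap product with $\xi^{r-1}$ commutes with connecting homomorphisms up to sign,
and under \eqref{eq:Z} it becomes the product with $h$. So
$\kappa_r=\eta\circ h$ satisfies the stated formula.

It remains to show that $\Sigma_r$ acts on $h$ by the sign. Under the second
isomorphism in \eqref{eq:Z}, $h$ is the product of $\xi^{r-1}$ with the
abelianisation map $I\to H$. Consider the connecting homomorphism
\[
\Ext^{r-1}_{\hG}(I,H^{\otimes r})\lra H^r(\hG;H^{\otimes r})
\]
of $0\to I\to\bZ[\hG/\Gamma]\to\bZ\to0$. It is injective, because restriction
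from $\hG$ to $\Gamma$ is split by $\pi^*$. For $r=1$ it sends the abelianisation
map to $\pm\xi$, so in general it sends $h$ to $\pm\xi^r$. Finally, $\Sigma_r$
acts on $\xi^r$ by the sign, by graded commutativity of the cup product.
\end{proof}

\subsection{Proof of Theorems \ref{thm:A} and \ref{thm:C}}

Let $P\in\cP_q$ have parts of sizes $r_1,\ldots,r_k$. Choose $w\in\Sigma_q$
carrying consecutive intervals of these lengths onto the parts, and put
\[
\kappa_P=\sgn(w)\,w(\kappa_{r_1}\cup\cdots\cup\kappa_{r_k}).
\]
By Lemma \ref{lem:kappa} and graded commutativity, this does not depend on $w$ or
on the order of the parts. Hence $\sigma\kappa_P=\sgn(\sigma)\kappa_{\sigma P}$.
The formula in Lemma \ref{lem:kappa} also shows that cap product with $\kappa_r$,
and so with $\kappa_P$, commutes with $\phi$. We claim that
\begin{equation}\label{eq:main}
(\kappa_P\cap-)_P\colon\cH_*(\Gamma;(H^*)^{\otimes q})\lra
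\bigoplus_{P\in\cP_q}\cH_{*-q}(\Gamma;\bZ)
\end{equation}
is an isomorphism.

For $q=0$ there is nothing to prove. For $q\geq1$ we have the isomorphism
\[
\Theta\circ\partial\colon\cH_*(\Gamma;(H^*)^{\otimes q})\lra
\bigoplus_{1\in B\subset[q]}
\cH_{*-|B|}(\Gamma;(H^*)^{\otimes([q]\setminus B)}).
\]
By Lemma \ref{lem:kappa}, its component at $B$ is cap product with
$\pm\kappa_{|B|}$ in the factors indexed by $B$. A partition of $[q]$ consists of
a part $B$ containing $1$ and a partition of $[q]\setminus B$, so the claim
follows by induction on $q$.

To pass to finite $n$ we use the following case of twisted homological stability
for split coefficient systems.

\begin{thm}[Randal-Williams--Wahl \cite{RWW}]\label{thm:RWW}
The stabilisation map on
$H_i(\Aut(F_n);H^{\otimes a}\otimes(H^*)^{\otimes b})$ is an isomorphism for
$2i\leq n-a-b-3$.
\end{thm}

Suppose that $2i\leq n-q-3$. Then Corollary \ref{cor:covariant} and the
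isomorphism \eqref{eq:main} hold for $\Aut(F_n)$ in all degrees up to $i$. The
universal coefficient theorem turns the first into Theorem \ref{thm:A} (i).
Applied to the chain map underlying \eqref{eq:main}, it turns the second into
Theorem \ref{thm:C}. Dualising into $\bQ$ instead gives an isomorphism of
$\Sigma_q$-modules
\[
H^i(\Aut(F_n);H_\bQ^{\otimes q})\cong
H^{i-q}(\Aut(F_\infty);\bQ)\otimes\bQ[\cP_q]\otimes\bQ^-,
\]
and Galatius' theorem gives Theorem \ref{thm:A} (ii).\qed

\subsection{Proof of Theorem \ref{thm:B}}

We work over $\bQ$, with $n\geq2$. The map $\rho\colon\Gamma\to\Out(F_n)$ has
fibre $\vee^nS^1$, so it has a Becker--Gottlieb transfer $\rho_!$ \cite{BG} on
cohomology with coefficients in any $\Out(F_n)$-module. This is natural under
base change, is linear over the cohomology of the base, and satisfies
$\rho_!\rho^*=1-n$. Thus $\rho^*$ is injective, which gives the vanishing
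statements.

By this injectivity and the five-term exact sequence, there is a class
$c\in H^1(\Gamma;H_\bQ)$ restricting to the identity in $H^1(F_n;H_\bQ)$. For
$n\geq3q+3$ consider
\[
\Lambda\colon\bigoplus_{J\subset[q]}
H^{q-|J|}(\Out(F_n);H_\bQ^{\otimes([q]\setminus J)})\lra
H^q(\Gamma;H_\bQ^{\otimes q}),\qquad
(u_J)\longmapsto\sum_Jc^J\cup\rho^*u_J.
\]
We have $\hG=\Gamma\times_{\Out(F_n)}\Gamma$, with projections $\pi$ and $\pi'$.
The base change of $\Lambda$ is the map
$\Lambda'(v_J)=\sum_J(\pi'^*c)^J\cup\pi^*v_J$, defined on the cohomology of
$\Gamma$. It satisfies $\pi'^*\Lambda=\Lambda'\rho^*$ and
$\pi'_!\Lambda'=\Lambda\rho_!$, so $\Lambda$ is a retract of $\Lambda'$.

The class $\pi'^*c-\xi$ vanishes on $\ker\pi$, so it is pulled back along $\pi$.
Therefore, up to signs, $\Lambda'$ differs from the dual of $\Theta$ by a
unitriangular substitution. By \eqref{eq:split} and Theorem \ref{thm:RWW} all the
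groups involved are stable, so $\Lambda'$ is an isomorphism by Lemma
\ref{lem:Theta}. Hence so is $\Lambda$.

Writing $O_j=H^j(\Out(F_n);H_\bQ^{\otimes j})\otimes\bQ^-$, we conclude that
\[
\bQ[\cP_q]\cong\bigoplus_{j=0}^q
\mathrm{Ind}_{\Sigma_j\times\Sigma_{q-j}}^{\Sigma_q}(O_j\boxtimes\bQ).
\]
The permutation modules on partitions without singletons satisfy the same
formula, and it determines $O_q$ by induction on $q$.\qed

\appendix

\section{A larger rational range}\label{sec:range}

We adapt the rational stability argument of Hatcher--Vogtmann \cite{HV98} to
twisted coefficients.

\begin{prop}
For $q\geq1$, the stabilisation map on $H_i(\Aut(F_n);(H^*_\bQ)^{\otimes q})$ is
an isomorphism if $2n\geq3i+q+2$. Hence the conclusion of Theorem \ref{thm:A}
(ii) holds in this range, and in particular for $i=q$ and $n\geq2q+1$.
\end{prop}

\begin{proof}
The \emph{degree} of a pointed graph is the sum of $\mathrm{valence}(v)-2$ over
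the vertices $v\neq *$. The Degree Theorem \cite{HV98} says that the marked
graphs of degree at most $k$ span a $(k-1)$-connected subcomplex of the spine of
Auter space. We take $k=i+1$ and compute $H_i$ as the equivariant homology of
this subcomplex. The basepoint has valence at least $2n-k\geq2$ throughout.

Filter the subcomplex by the number of edges of the largest graph in a simplex.
The descending link of a graph $G$ is the complex $\mathrm{For}(G)$ of its
forests. Write $G$ as the wedge of the closures $G_j$ of the components of
$G\setminus\{*\}$. Then $\mathrm{For}(G)$ is the join of the $\mathrm{For}(G_j)$.
So the $E^1$-page is a sum, over the isomorphism classes of graphs $G$ with a map
$\beta$ from $[q]$ to the set of summands, of the $\Aut(G,\beta)$-coinvariants of
\[
\bigotimes_j\Big(\widetilde H_{*-1}(\mathrm{For}(G_j);\bQ)\otimes
H^1(G_j;\bQ)^{\otimes\beta^{-1}(j)}\Big).
\]
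We call the elements of $\beta^{-1}(j)$ the labels of $G_j$. Stabilisation
identifies the page for $n$ with those terms of the page for $n+1$ in which some
summand is an unlabeled loop.

Suppose that a term without unlabeled loops is non-zero. Consider a summand of
rank $r$ and degree $\delta$ which carries $b$ labels. We claim that
$2r\leq3\delta+b$. If the summand has $\ell$ half-edges at $*$ then
$2r=\ell+\delta$, and $r\geq\ell-1$ because $*$ does not separate it. Thus
$r\leq\delta+1$. This proves the claim except for a loop ($r=1$, $\delta=0$) and
a theta graph ($r=2$, $\delta=1$).

A loop has $b\geq2$, because reversing a loop with one label acts by $-1$. A
theta graph has $b\geq1$, because its forest complex consists of three points,
whose reduced homology has no $\Sigma_3$-coinvariants. This proves the claim.

Summing over the summands gives $2(n+1)\leq3(i+1)+q$, contrary to hypothesis. So
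stabilisation is an isomorphism on $E^1$-pages.
\end{proof}

\end{document}
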